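\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\mathbf 0}
\newcommand{\on}{\mathbf 1}
\newcommand{\pq}{\preceq}
\newcommand{\pc}{\prec}
\newcommand{\qp}{\succeq}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Entropy Numbers of Weighted Summation Operators on Trees -- The General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the entropy numbers of a weighted summation operator from $\ell_p(T)$ to $\ell_q(T)$ and of its transpose. The formula holds for every tree $T$, every pair of weights, all $1\le p,q\le\infty$ and every index. In the setting of Lifshits and Linde, where $p=1$ and one weight is monotone, the entropy numbers are equivalent to those of a diagonal operator formed from the covering radii of the tree. In particular, their theorem on the critical case extends from $1<q\le2$ to all $1<q<\infty$, its hypothesis is also necessary, and the gap between their upper and lower bounds for $q>2$ is closed.
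\end{abstract}

\section{Introduction}

Let $T$ be a finite or countable tree with root $\ro$, and write $t\pq s$ if $t$ belongs to the path from $\ro$ to $s$. Two weights $\al,\s:T\to[0,\infty)$ generate a weighted summation operator and its transpose,
\[
(Vf)(t):=\sum_{s\qp t}\al(t)\s(s)f(s),\qquad
(V^*g)(s):=\sum_{t\pq s}\al(t)\s(s)g(t).
\]
Throughout, scalars are real, $1\le p,q\le\infty$, the conjugate exponents are $p',q'$, and $V:\ell_p(T)\to\ell_q(T)$ is assumed to be bounded. Then $V^*:\ell_{q'}(T)\to\ell_{p'}(T)$ is bounded too. We want to find the entropy numbers of these operators. Recall that $e_n(W)$ is the infimum of all $\eps>0$ such that the image of the unit ball under $W$ can be covered by $2^{n-1}$ balls of radius $\eps$.

Lifshits and Linde \cite{LL1,LL2} studied the case $p=1$, $1<q<\infty$, for positive weights with $\s$ non-increasing. They showed that
\begin{equation}\label{metric}
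d(t,s):=\max_{t\pc v\pq s}\s(v)\Big(\sum_{t\pc r\pq v}\al(r)^q\Big)^{1/q},\qquad t\pc s,
\end{equation}
extends to a metric by $d(t,s):=d(t\wedge s,t)+d(t\wedge s,s)$, where $t\wedge s$ is the last common ancestor. Let $N(T,d,\eps)$ be the least number of open $\eps$-balls covering $T$. For $1<q\le2$ the order of $e_n(V)$ is found in \cite{LL1} when $N(T,d,\eps)$ grows like $\eps^{-a}|\log\eps|^b$, and when its logarithm grows like $\eps^{-a}$ with $a\ne q'$. The critical exponent $a=q'$ is the subject of \cite{LL2}, which builds on the treatment of the binary tree in \cite{Lif}. The main theorem of \cite{LL2} states that, for $1<q\le 2$,
\begin{equation}\label{LLthm}
\log N(T,d,\eps)\le c_0\,\eps^{-q'}\quad\Longrightarrow\quad e_n(V)=O(n^{-1/q'}).
\end{equation}
All these upper bounds rely on the type of $\ell_q$. For $q>2$ those of \cite{LL1} have $2$ in place of $q$ and in general miss the lower bounds; this gap is left open in \cite[Section 5]{LL1}.

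Later Vasil'eva \cite{Va1,Va2} obtained order estimates for $V^*$ in a wide range of exponents, including critical cases with $1<p<q<\infty$. Her results concern trees of bounded branching and need regularity assumptions on the growth of the tree and on the weights. Even for diagonal operators, which arise when $T$ is a star, the order of $e_n$ for an arbitrary diagonal seems to be known only if $p=q$ \cite{GKS}. See \cite{Ku2,EN,Fi} for partial results when $p\ne q$.

We shall solve the problem with no assumption on the tree, the weights or the exponents. For $A\subseteq T$ put
\[
\al[A]:=\norm{\al\on_A}_q,\qquad \s[A]:=\norm{\s\on_A}_{p'},\qquad
\phi_f(A):=\sum_{s\in A}\s(s)f(s),
\]
and let $T_v:=\{s:s\qp v\}$. A \emph{tree in $T$} is a set which has a least element, its root, and contains the path from the root to each of its elements. A \emph{bush} is a finite set which is either a tree in $T$ or a union of trees whose roots are offspring of one vertex. To a bush $B$ we attach a local Poincar\'e constant and a local Muckenhoupt constant,
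\begin{align*}
\omega(B)&:=\sup\{\norm{Vf}_q:\ \operatorname{supp}f\subseteq B,\ \norm f_p\le1,\ \phi_f(B)=0\},\\
\nu(B)&:=\max_{v\in B}\ \al[B\setminus\{t:t\not\pq v\}]\ \s[B\cap T_v].
\end{align*}
Taking suprema over all families of $k$ pairwise disjoint bushes, with $\sup\emptyset=0$, set
\[
\omega_k:=\sup\,\min_{i\le k}\omega(B_i),\qquad
\Delta_k:=\sup\,\prod_{i=1}^k\nu(B_i).
\]
Finally, let $\theta:=1/p-1/q$. For non-negative sequences $x=(x_k)_{k\ge1}$ and $y=(y_k)_{k\ge1}$ define
\begin{gather*}
\tau_m(x):=\max_{0\le j<m}x_{m2^j}\Big(\frac{j+1}{m}\Big)^{\theta},\qquad
\xi_l(y):=\sup_{k\ge1}k^{-\theta}\big(2^{-l}y_k\big)^{1/k},\\
E_n(x,y):=\min_{1\le m\le n}\max\{\tau_m(x),\,\xi_{n-m}(y)\}.
\end{gather*}
The letters $c,C$ denote positive absolute constants, and $\asymp$ means a two-sided inequality with such constants. They depend on none of $T,\al,\s,p,q,n$.

\begin{thm}\label{main}
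For every tree, all weights and all $1\le p,q\le\infty$ such that $V$ is bounded, and for every $n\ge1$,
\[
e_n(V)\asymp e_n(V^*)\asymp E_n(\omega,\Delta).
\]
\end{thm}

In the setting of \cite{LL1,LL2} the answer can be read off from the metric $d$ and the weights at the root. Put $a_0:=\al(\ro)\s(\ro)$, $\eps_0:=\infty$ and, for $k\ge1$,
\[
\eps_k:=\inf\{\eps>0:N(T,d,\eps)\le k\},\qquad
\gamma_k:=\max\{\eps_k,\min\{a_0,\eps_{k-1}\}\}.
\]
Thus $\gamma$ is the non-increasing sequence of covering radii with $a_0$ inserted at its proper place. The term $a_0$ is needed because $d$ does not depend on $\al(\ro)$. Let $\Pi_k:=\gamma_1\cdots\gamma_k$.

\begin{thm}\label{diag}
Let $p=1$ and $1<q<\infty$, let the weights be positive, and let $\s$ be non-increasing. If $D:\ell_1\to\ell_q$ is the diagonal operator with entries $\gamma_1,\gamma_2,\ldots$, then for every $n\ge1$
\[
e_n(V)\asymp e_n(D)\asymp E_n(\gamma,\Pi).
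\]
\end{thm}

Here is how \eqref{LLthm} follows, for all $q$ and together with its converse.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{diag} the following holds.
\begin{enumerate}
\item[(a)] Always $e_n(V)\ge c\,\tau_n(\gamma)$. If $\gamma_k\le\varphi_k$ for a positive non-increasing sequence with $\varphi_k\le A\varphi_{2k}$ for all $k$, then $e_n(V)\le C(A)\,\tau_n(\varphi)$.
\item[(b)] $\displaystyle\sup_{n\ge1}n^{1/q'}e_n(V)\asymp a_0+\sup_{\eps>0}\eps\,\big(\log N(T,d,\eps)\big)^{1/q'}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Now $\theta=1/q'>0$, so $\tau_m(\gamma)=\sup_{j\ge0}\gamma_{m2^j}\min\{1,(j+1)/m\}^\theta$ is non-increasing in $m$. Hence $E_n(\gamma,\Pi)\ge\tau_n(\gamma)$. For the upper bound take $m=\lceil n/2\rceil$. Then $\tau_m(\gamma)\le2A\tau_n(\varphi)$. Since $\varphi_i\le A(k/i)^{\log_2A}\varphi_k$ for $i\le k$, we have $\Pi_k^{1/k}\le C(A)\varphi_k$ and
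\[
\xi_{n-m}(\Pi)\le C(A)\sup_k2^{-n/(2k)}k^{-\theta}\varphi_k\le C(A)\,n^{-\theta}\varphi_n\le C(A)\,\tau_n(\varphi).
\]
(b) If $c_1$ denotes the right-hand side, then $\gamma_k\le\varphi_k:=2c_1(\log(k+1))^{-\theta}$, and (a) gives $e_n(V)\le Cc_1n^{-\theta}$. Conversely, $e_1(V)\ge a_0$, and (a) gives $e_n(V)\ge c\,\eps$ whenever $N(T,d,\eps)>n2^{n-1}$. Take the largest such $n$, which satisfies $\log N(T,d,\eps)\le2n$, or let $n\to\infty$ if $N(T,d,\eps)=\infty$.
\end{proof}

Part (a) also closes the gap in \cite{LL1}. For all $1<q<\infty$, the bound $N(T,d,\eps)=O(\eps^{-a}|\log\eps|^b)$ implies $e_n(V)=O(n^{-1/a-1/q'}(\log n)^{b/a})$. The bound $\log N(T,d,\eps)=O(\eps^{-a})$ implies $e_n(V)=O(n^{-1/q'}(\log n)^{1/q'-1/a})$ if $a\le q'$, and $e_n(V)=O(n^{-1/a})$ if $a\ge q'$. These orders agree with the lower bounds of \cite{LL1}.

Let us say where the ingredients come from. The approximation of $V$ by operators depending on the argument, and the heavy and light domains, are taken from \cite{Lif,LL2}. Adaptive partitions go back to Birman and Solomyak \cite{BS}, and balanced partitions of trees appear in \cite{Va1,Va2}. Local norms similar to $\omega(B)$ were used for approximation numbers by Evans, Harris and Lang \cite{EHL}. Expressions like $\tau_m$ and $\xi_l$ are familiar from diagonal operators \cite{Sch,GKS,EN}. The main new step is to bound the entropy of the approximating operators through their minors, which correspond to systems of disjoint paths. This replaces all arguments based on type and convex hulls. A growth property of the metric entropy then removes the constant factors from the index $n$.

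\section{Trees}

We write $t^-$ for the parent of $t\ne\ro$ and $[t,s]:=\{v:t\pq v\pq s\}$, and similarly for open and half-open intervals. The number of strict predecessors of $t$ is its \emph{order}. A tree is \emph{binary} if each vertex has at most two offspring. A \emph{tree partition} is a partition of $T$ into trees. The set functions $\al[\cdot]$ and $\s[\cdot]$ are monotone and subadditive, and in this notation
\[
\nu(B)=\max_{v\in B}\al\big[B\cap[\ro,v]\big]\,\s[B\cap T_v].
\]
For a bush $B$ put $\widehat B:=\bigcup_{t\in B}T_t$.

\begin{lem}\label{bush}
\begin{enumerate}
\item[(i)] If $f$ is supported in a bush $B$ and $\phi_f(B)=0$, then $Vf$ is supported in $B$.
\item[(ii)] If $B_1,B_2$ are disjoint bushes, then $\widehat B_1,\widehat B_2$ are disjoint or one strictly contains the other. If $\widehat B_2\subset\widehat B_1$, then $B_1\cap[\ro,s]$ is the same for all $s\in\widehat B_2$.
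\end{enumerate}
\end{lem}

\begin{proof}
(i) A vertex outside $B$ which precedes one element of $B$ precedes all of them.

(ii) If the two sets meet, then roots $r_1$ of $B_1$ and $r_2$ of $B_2$ are comparable, say $r_1\pc r_2$. Then $r_1\pq r_2^-$, so $\widehat B_2\subseteq T_{r_1}\setminus\{r_1\}$. If $t\in B_1\cap\widehat B_2$, then $[r_1,t]\subseteq B_1$ would contain a root of $B_2$, which is impossible. Hence $B_1\cap[\ro,s]=B_1\cap[\ro,r_2^-]$ for $s\in\widehat B_2$.
\end{proof}

The first assertion of the next lemma is classical.

\begin{lem}\label{pierce}
Let $\mathcal F$ be a family of trees in a finite tree $B$, with at most $k$ pairwise disjoint members. Then some set of at most $k$ vertices meets every member. If $B$ is binary, it has a partition into at most $3k+1$ trees, each of which is a singleton or lies outside $\mathcal F$.
\end{lem}

\begin{proof}
Take a member whose root $r$ has maximal order. Every member meeting it contains $r$. The members not containing $r$ therefore include at most $k-1$ disjoint ones, and we proceed by induction. In the binary case, deleting $k$ vertices leaves at most $2k+1$ components. Take these components and the deleted singletons.
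\end{proof}

\section{Reduction of the Problem}

Let $W:\ell_u\to\ell_w$ be a bounded operator between sequence spaces with $1/u-1/w=\theta$. Both $V$ and $V^*$ are of this kind. Let $K_W$ be the image of the closed unit ball. Denote by $H(\eps)$ the supremum of $\log_2\#Y$ over the finite sets $Y\subseteq K_W$ whose mutual distances exceed $\eps$. Then
\begin{equation}\label{He}
H(\eps)\le n-1\ \Rightarrow\ e_n(W)\le\eps,\qquad
H(\eps)>n-1\ \Rightarrow\ e_n(W)\ge\eps/2.
\end{equation}
For a sequence $y$ put
\[
\Gamma_y(\eps):=\log_2\max\Big\{1,\ \sup_{k\ge1}\frac{y_k}{(\eps k^\theta)^k}\Big\},
\]
so that $\Gamma_y(\eps)\le l$ if and only if $\xi_l(y)\le\eps$, for $l\ge0$. We call $f_1,\ldots,f_k$ a \emph{$\beta$-system of length $k$} for $W$ if $\norm{\sum c_if_i}_u\le\norm{(c_i)}_u$ for all real $c_i$, and the $Wf_i$ have disjoint supports and norms at least $\beta$.

\medskip\noindent\textit{First reduction}: We show that it is enough to have estimates for $H$ which lose a constant factor in one term. The tool is the following growth lemma. Its coding argument is of the kind used in \cite{Ku1,EN}.

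\begin{lem}\label{growth}
Let $0\le j<m$ be integers, and suppose $W$ has a $\beta$-system of length at least $m2^j/6$. Then
\[
H(\delta/100)\ge H(\delta)+m/96\qquad\text{for }0<\delta\le\beta\big((j+1)/m\big)^\theta .
\]
\end{lem}

\begin{proof}
Put $l:=\lceil m/(6(j+1))\rceil$ and $h:=\max\{j-3,0\}$. The system has at least $l2^h$ members, and we form $l$ groups of $2^h$ of them. Since $1/6\le l(j+1)/m\le7/6$ and $|\theta|\le1$, we have $\beta\ge l^\theta\delta/6$. After shrinking the $f_i$ we may assume $\norm{Wf_i}_w=l^\theta\delta/6$.

A \emph{word} is a choice of one vector and one sign from each group. There are $2^{(h+1)l}$ words. At most $2^{0.55\,l}\,2^{(h+1)l/8}$ of them differ from a given word in at most $l/8$ groups. So a greedy choice gives at least $2^{(h+1)l/4}\ge2^{m/96}$ words, any two of which differ in more than $l/8$ groups. The corresponding vectors $l^{-1/u}\sum\pm Wf_i$ form a set $S\subseteq K_W$. They have norm $\delta/6$ and mutual distances at least $\delta/48$.

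Let $Y\subseteq K_W$ have mutual distances exceeding $\delta$. The points $(y+z)/2$ with $y\in Y$, $z\in S$ lie in $K_W$. Two of them are at distance at least $\delta/3$ if their $y$ differ, and at least $\delta/96$ if only their $z$ differ.
\end{proof}

\begin{prop}\label{red}
Let $x,y$ be non-negative sequences and $A\ge1$. Assume:
\begin{enumerate}
\item[(U)] $H(A\eps)\le Am+\Gamma_y(\eps)$ whenever $\tau_m(x)\le\eps$;
\item[(L1)] $H(\eps/A)\ge\Gamma_y(\eps)$ for all $\eps>0$;
\item[(L2)] if $0<\beta<x_k$, then $W$ has a $(\beta/A)$-system of length at least $k/6$.
\end{enumerate}
Then $C(A)^{-1}E_n(x,y)\le e_n(W)\le C(A)E_n(x,y)$ for all $n\ge1$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_y$. Let $\mu(\eps)$ be the least $m\ge1$ with $\tau_m(x)\le\eps$, or $\infty$ if there is none, and put $\Psi:=\mu-1+\Gamma$. The functions $H,\mu,\Gamma$ are non-increasing, and $\Psi(\eps)\le n-1$ if and only if $E_n(x,y)\le\eps$. By \eqref{He} it suffices to prove
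\begin{equation}\label{HPsi}
H(C(A)\eps)\le\Psi(\eps)\le H(\eps/C(A)).
\end{equation}

Let $1\le m<\mu(\delta)$. Then $\delta<\beta((j+1)/m)^\theta$ for some $j<m$ and some $\beta<x_{m2^j}$. Using (L2) and applying Lemma \ref{growth} $i$ times, we get $H(100^{-i}\delta/A)\ge H(\delta)+im/96$. If $\delta<\norm W$, the same holds for $m=1$, by using a system of one vector. Hence there is $K=K(A)\ge1$ such that
\begin{equation}\label{absorb}
H(\delta/K)\ge H(\delta)+2A^2\mu(\delta)\qquad\text{if }\mu(\delta)\ge2\text{ or }\delta<\norm W .
\end{equation}

If $\mu(\eps)=1$, the right inequality in \eqref{HPsi} is (L1). Otherwise it follows from (L1) and \eqref{absorb} with $\delta=\eps/A$.

For the left inequality assume $\Psi(\eps)<\infty$ and put $\delta:=AK\eps$. If $\delta\ge\norm W$, then $H(2\delta)=0$. If $\mu(\eps)\ge2A\mu(\delta)$, then (U) gives
\[
H(A\delta)\le A\mu(\delta)+\Gamma(\delta)\le\mu(\eps)/2+\Gamma(\eps)\le\Psi(\eps).
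\]
In the remaining case \eqref{absorb} and (U) give
\[
H(\delta)\le H(A\eps)-2A^2\mu(\delta)\le A\mu(\eps)+\Gamma(\eps)-2A^2\mu(\delta)\le\Gamma(\eps).
\]
So $H(2A\delta)\le\Psi(\eps)$ in all cases.
\end{proof}

Thus we have to verify (U), (L1) and (L2) for $W\in\{V,V^*\}$, with $x=\omega$, $y=\Delta$ and an absolute constant $A$. The next two reductions concern (U) only.

\medskip\noindent\textit{Second reduction}: We may assume that $T$ is finite. Indeed, exhaust $T$ by an increasing sequence of finite trees with root $\ro$, and let $W_i$ be the operators on these trees. Their numbers $\omega_k,\Delta_k$ do not exceed those of $T$. For each $f$, the image under $W_i$ of the restriction of $f$ tends to $Wf$ pointwise, because the defining series converge absolutely. By Fatou's lemma, finitely many points of $K_W$ with mutual distances exceeding $\eps$ yield as many such points of $K_{W_i}$ for large $i$.

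\medskip\noindent\textit{Third reduction}: We may assume that $T$ is binary. If $t$ has offspring $s_1,\ldots,s_k$ with $k\ge3$, insert new vertices $t_2,\ldots,t_{k-1}$ on which both weights vanish. Put $t_1:=t$, $t_k:=s_k$, and let $s_i,t_{i+1}$ be the offspring of $t_i$ for $1\le i<k$. This only adds zero rows and columns to $V$. If $B$ is a bush in the new tree, its old vertices form a bush $B_0$ of the old tree, or the empty set, in which case $\omega(B)=\nu(B)=0$. We have $\omega(B)=\omega(B_0)$. Also $\nu(B)\le\nu(B_0)$, as one sees by replacing $v$ with the last old vertex of $B\cap[\ro,v]$. So $\omega_k$ and $\Delta_k$ do not increase.

\medskip
Theorem \ref{main} is now a consequence of the following two statements.

\begin{thm}\label{upper}
Let $T$ be finite and binary, and $W\in\{V,V^*\}$. If $\eps>0$ and $\tau_m(\omega)\le\eps$, then $H(C\eps)\le Cm+\Gamma_\Delta(\eps)$.
\end{thm}

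\begin{thm}\label{lower}
For every tree, $V$ and $V^*$ satisfy {\rm(L1)} and {\rm(L2)} with $x=\omega$, $y=\Delta$ and $A=3$.
\end{thm}

\section{Proof of Theorem \ref{upper}}

Fix $m$ and $\eps$ as in the theorem. We first build a short sequence of refining tree partitions. From it we select, for each $f$ in the unit ball, a partition $\LL$ into $O(m)$ trees; only $2^{O(m)}$ partitions occur. To $\LL$ we attach an operator $F$ of rank $O(m)$ such that $F$, or its transpose, approximates $W$ at $f$. The last step is to cover the image of the unit ball under this operator.

\subsection{Construction of Tree Partitions}

\begin{prop}\label{partitions}
There are tree partitions $\B_0,\ldots,\B_{m-1}$ such that $\#\B_0\le6m$, each member of $\B_j$, $j<m-1$, is a union of at most $10$ members of $\B_{j+1}$, and
\[
\omega(B)\le\omega_{m2^j}\qquad\text{for }B\in\B_j .
\]
\end{prop}

\begin{proof}
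There are no $m2^j$ disjoint trees $B$ with $\omega(B)>\omega_{m2^j}$. By Lemma \ref{pierce}, a set $R_j$ with $\#R_j<m2^j$ meets all such trees. Put
\[
\rho(B):=\sum_{0\le j<m}4^{-j}\,\#(B\cap R_j).
\]
This set function is additive and $\rho(T)<2m$. We construct $\B_j$ so that each member is a singleton or satisfies $\rho(B)<4^{-j}$.

At most $2m-1$ disjoint trees can have $\rho\ge1$, so Lemma \ref{pierce} provides $\B_0$. Singletons of $\B_j$ are passed on to $\B_{j+1}$. Any other member contains at most three disjoint trees with $\rho\ge4^{-j-1}$, so the lemma splits it into at most $10$ trees of the required kind.

A singleton has $\omega=0$. A tree with $\rho<4^{-j}$ misses $R_j$, and hence has $\omega\le\omega_{m2^j}$.
\end{proof}

\subsection{Heavy and Light Domains}

\begin{prop}\label{light}
There is a collection $\mathbb L$ of at most $2^{16m}$ tree partitions with the following properties. Each has at most $16m$ members $L$, and these satisfy $\omega(L)\le\omega_m$. For every $f$ with $\norm f_u\le1$ there is $\LL\in\mathbb L$ such that
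\begin{equation}\label{lightest}
\big\|\big(\omega(L)\norm{f\on_L}_u\big)_{L\in\LL}\big\|_w\le6\,\tau_m(\omega).
\end{equation}
\end{prop}

\begin{proof}
If $\theta\le0$, take $\mathbb L=\{\B_0\}$. By H\"older's inequality the left side of \eqref{lightest} is at most $\omega_m(6m)^{-\theta}\le6\tau_m(\omega)$.

Let $\theta>0$, so that $u<\infty$. Call $B\in\B_j$ \emph{heavy} if $\norm{f\on_B}_u^u>(j+1)/m$, and \emph{light} otherwise. Sets on different levels $j$ are regarded as different domains. Inspect all members of $\B_0$ and, whenever an inspected domain is heavy, inspect its parts on the next level. On level $m-1$ everything is light, so the inspected light domains form a tree partition $\LL_f$.

Consider the inspected heavy domains none of whose parts is heavy. They are disjoint, so their levels $j$ satisfy $\sum(j+1)<m$. One of them on level $j$ has $j+1$ ancestors, counting itself, and every inspected heavy domain is among these ancestors. So fewer than $m$ inspected domains are heavy, and at most $6m+10m$ domains are inspected. If the inspection follows a fixed order, $\LL_f$ is determined by at most $16m$ binary answers. Let $\mathbb L$ be the set of all $\LL_f$.

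For $L\in\LL_f$ on level $j$ we have
\[
\omega(L)\norm{f\on_L}_u\le\omega_{m2^j}\Big(\frac{j+1}m\Big)^{\theta}\norm{f\on_L}_u^{1-u\theta}
\le\tau_m(\omega)\,\norm{f\on_L}_u^{u/w},
\]
which gives \eqref{lightest}.
\end{proof}

\subsection{Approximating Operators}

Fix $\LL\in\mathbb L$. For $L\in\LL$ choose a vertex $c_L\in L$ of maximal order with $\s[L\cap T_{c_L}]\ge\s[L]/2$. For $t\in L$ put
\[
Y_f(t):=\begin{cases}\phi_f(L\cap T_t),&t\not\pq c_L,\\ -\phi_f(L\setminus T_t),&t\pq c_L.\end{cases}
\]

\begin{lem}\label{centroid}
We have $\norm{\al Y_f\on_L}_q\le9\,\omega(L)\norm{f\on_L}_p$.
\end{lem}

\begin{proof}
We may assume that $\s[L]>0$. On $L$, the function $Y_f$ depends only on the restriction of $f$ to $L\setminus\{c_L\}$, and this set has at most three components. Let $f$ be supported in one of them, say $G$. By the choice of $c_L$ and subadditivity, $\s[L\setminus G]\ge\s[L]/2$. So there is $h$ supported in $L\setminus G$ with $\phi_h(L)=\phi_f(L)$ and $\norm h_p\le2\norm f_p$.

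If $G\subseteq T_{c_L}$, then $\al Y_f$ equals $V(f-h)$ on $G$ and vanishes on the rest of $L$. If $G=L\setminus T_{c_L}$, the same is true with $G\cup\{c_L\}$ in place of $G$. In both cases $\norm{\al Y_f\on_L}_q\le\norm{V(f-h)}_q\le3\omega(L)\norm f_p$. Now add the three contributions.
\end{proof}

Let $M$ be the smallest set which is closed under $\wedge$ and contains the roots of all $L\in\LL$ and all the $c_L$. Then $\ro\in M$ and $\#M\le4\,\#\LL$. For $v\in M\setminus\{\ro\}$ let $\bar v$ be the last element of $M$ strictly preceding $v$. The non-empty intervals $I=(\bar v,v)$ will be called \emph{gaps}. Since $M$ is closed under $\wedge$,
\begin{equation}\label{gap}
M\cap T_t\subseteq T_v\qquad\text{for }t\in I=(\bar v,v).
\end{equation}
It follows that the gaps are disjoint, and that for each gap the set $\bigcup_{t\in I}T_t\setminus T_v$ lies in a single $L\in\LL$. A vertex $t$ which lies neither in $M$ nor in a gap satisfies $M\cap T_t=\emptyset$.

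In a gap $I$ let $z_I$ be the first vertex with $\al[I\cap[\ro,z_I]]\ge\al[I]/3$, and let $z_I'$ be the last vertex with $\al[I\cap T_{z_I'}]\ge\al[I]/3$. By subadditivity,
\begin{equation}\label{thirds}
z_I\pq z_I',\qquad \al\big[[z_I,z_I']\big]\ge\al[I]/3 .
\end{equation}
Let $Z$ consist of $M$ and all the $z_I$, so that $\#Z\le8\,\#\LL\le128m$. Put $J_z:=\{z\}$ for $z\in M$ and $J_{z_I}:=I$. These sets are disjoint. The approximating operator is
\[
Ff:=\sum_{z\in Z}\phi_f(T_z)\,\al\on_{J_z}.
\]

\begin{prop}\label{approx}
The operator $V-F$ is block diagonal with respect to $\LL$, and its block on $L$ has norm at most $36\,\omega(L)$.
\end{prop}

\begin{proof}
Let $t\in L$. If $t\in M$, then $(V-F)f(t)=0$. If $M\cap T_t=\emptyset$, then $T_t\subseteq L$ and $t\not\pq c_L$, so $(V-F)f(t)=\al(t)Y_f(t)$.

Let $t$ lie in a gap $I$, and write $z=z_I$. By \eqref{gap}, the set $T_t\setminus L$ and the validity of $t\pq c_L$ do not depend on $t\in I$. Hence
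\[
(V-F)f(t)=\al(t)\big(\phi_f(T_t)-\phi_f(T_z)\big)=\al(t)\big(Y_f(t)-Y_f(z)\big).
\]
In all three cases the value depends only on $f\on_L$. Now $|Y_f|\le|Y_{|f|}|$, and $|Y_{|f|}|$ is monotone along $I$. Both $I\cap[\ro,z]$ and $I\cap T_z$ have $\al[\cdot]\ge\al[I]/3$, and on one of them $|Y_{|f|}|\ge|Y_f(z)|$. Therefore $\al[I]\,|Y_f(z)|\le3\norm{\al Y_{|f|}\on_I}_q$, and
\[
\norm{\on_I(V-F)f}_q\le4\norm{\al Y_{|f|}\on_I}_q .
\]
Altogether $\norm{\on_L(V-F)f}_q\le4\norm{\al Y_{|f|}\on_L}_q$, and Lemma \ref{centroid} applies.
\end{proof}

\subsection{Entropy of the Approximating Operators}

We need a covering bound for an arbitrary matrix.

\begin{lem}\label{minors}
Let $\MM$ be an $N\times N$ matrix and $\lambda>0$. Let $\mathcal D$ be the largest absolute value of a minor of $\MM/\lambda$, the empty minor being $1$. Then the image of the unit ball of $\ell_u^N$ under $\MM$ is covered by at most $32^N\mathcal D$ balls of radius $2\lambda N^{-\theta}$ in $\ell_w^N$.
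\end{lem}

\begin{proof}
Let $U=[-1,1]^N$. If $\norm x_u\le1$, then $\norm{N^{1/u}x}_1\le N$. There are at most $2^N\binom{2N}N\le8^N$ integer points of $\ell_1$-norm at most $N$. Rounding towards zero shows that the unit ball is covered by $8^N$ translates of $N^{-1/u}U$.

The volume of a zonotope $\sum_i[-x_i,x_i]$ in $\mathbb R^N$ is $2^N$ times the sum of the absolute determinants of all $N$-element subfamilies of $(x_i)$; see \cite{She}. Hence $\operatorname{vol}(\lambda^{-1}\MM U+U)/\operatorname{vol}(U)$ is the sum of the absolute values of all $\binom{2N}N$ minors of $\MM/\lambda$, and is at most $4^N\mathcal D$. This bounds the size of any subset of $\lambda^{-1}\MM U$ with mutual $\ell_\infty$-distances exceeding $2$. So $\MM U$ is covered by at most $4^N\mathcal D$ translates of $2\lambda U$. It remains to note that $U$ lies in the $\ell_w$-ball of radius $N^{1/w}$.
\end{proof}

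For $y\in Z$ let $Q_y$ be the set of all $s$ such that $y$ is the last element of $Z$ in $[\ro,s]$. These sets form a tree partition, and $\phi_f(T_z)=\sum_{y\in Z,\,y\qp z}\phi_f(Q_y)$ for $z\in Z$. Consequently $F$ is the composition of
\[
f\mapsto\Big(\frac{\phi_f(Q_y)}{\s[Q_y]}\Big)_{y\in Z},\qquad
\MM:=\big(\al[J_z]\,\s[Q_y]\,\on_{\{z\pq y\}}\big)_{z,y\in Z},\qquad
x\mapsto\sum_{z\in Z}x_z\frac{\al\on_{J_z}}{\al[J_z]},
\]
where $0/0=0$. The first map is a contraction from $\ell_p(T)$ to $\ell_p(Z)$, and the last one is a contraction from $\ell_q(Z)$ to $\ell_q(T)$.

For $z\pq y$ in $Z$ let $B_{z,y}$ be the union of the $Q_x$ with $x\in Z\cap[z,y]$. This is a tree with root $z$. Disjoint intervals of $Z$ give disjoint trees.

\begin{lem}\label{entries}
For $z\pq y$ in $Z$ we have $\al[J_z]\,\s[Q_y]\le3\,\nu(B_{z,y})+108\,\omega_m$.
\end{lem}

\begin{proof}
If $z\in M$, the left side is $\al(z)\s[Q_y]\le\nu(B_{z,y})$. Let $z=z_I$ with $I=(\bar v,v)\subseteq L$, and write $z'=z_I'$. By \eqref{gap}, $Q_z=T_z\setminus T_v\subseteq L$.

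If $y\ne z$, then $v\in B_{z,y}$ and $Q_y\subseteq T_v$. Since $\al[I]\le3\al[[z,v]]$ by \eqref{thirds}, the left side is at most $3\nu(B_{z,y})$.

Let $y=z$, and split $Q_z$ into $Q_z\cap T_{z'}$ and $G:=T_z\setminus T_{z'}$. By \eqref{thirds},
\[
\al[I]\,\s[Q_z\cap T_{z'}]\le3\nu(Q_z).
\]
Take $f$ supported in $G$ with $\norm f_p\le1$ and $\phi_f(G)=\s[G]$. On $I\cap T_{z'}$ we have $Vf=0$ and $Ff=\s[G]\,\al$. Proposition \ref{approx} gives $\s[G]\,\al[I]/3\le36\omega(L)\le36\omega_m$. Adding the two bounds proves the lemma.
\end{proof}

\begin{prop}\label{coverF}
For each of $F$ and $F^*$, the image of the unit ball is covered by at most $C^m2^{\Gamma_\Delta(\eps)}$ balls of radius $2\eps$.
\end{prop}

\begin{proof}
Put $N:=128m$ and $\lambda:=\eps N^\theta$, and pad $\MM$ with zeros to size $N\times N$. Note that $\omega_m\le m^\theta\tau_m(\omega)\le128\lambda$.

Regard $Z$ as a tree with edges directed away from the root. Then $\on_{\{z\pq y\}}$ is the number of directed paths from $z$ to $y$. By Lindstr\"om's lemma \cite{Lin}, a minor of this matrix is the signed number of systems of vertex-disjoint directed paths joining its row indices to its column indices. There is at most one such system, since the path ending at $y$ must start at the last row index in $[\ro,y]$. So every non-zero minor of $\MM$ has the form
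\[
\pm\prod_i\al[J_{z_i}]\,\s[Q_{y_i}]
\]
with disjoint intervals $[z_i,y_i]$. By Lemma \ref{entries}, each factor is at most $C\max\{\lambda,\nu(B_{z_i,y_i})\}$, and the trees $B_{z_i,y_i}$ are disjoint. Hence the number $\mathcal D$ of Lemma \ref{minors} satisfies
\[
\mathcal D\le C^N\max\Big\{1,\max_{1\le k\le N}\frac{\Delta_k}{\lambda^k}\Big\}
\le C^N2^{\Gamma_\Delta(\eps)}\max_{1\le k\le N}\Big(\frac Nk\Big)^{k}\le(Ce)^N2^{\Gamma_\Delta(\eps)}.
\]
Apply Lemma \ref{minors} to $\MM$ and to its transpose, which has the same minors.
\end{proof}

We can now finish the proof of Theorem \ref{upper}. Let $\norm f_u\le1$ and choose $\LL$ by Proposition \ref{light}. Proposition \ref{approx} holds for $V^*-F^*$ as well, by transposition. Together with \eqref{lightest} it shows that $Wf$ is within $216\eps$ of $Ff$ or $F^*f$, respectively. By Proposition \ref{coverF}, the set $K_W$ is covered by at most $2^{16m}C^m2^{\Gamma_\Delta(\eps)}$ balls of radius $218\eps$. Hence $H(436\eps)\le Cm+\Gamma_\Delta(\eps)$. \qed

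\section{Proof of Theorem \ref{lower}}

\subsection{The Volume Estimate}

Let $B_1,\ldots,B_k$ be disjoint bushes, and let $\nu(B_i)$ be attained at $v_i$. Replacing $B_i$ by its component containing $v_i$, we may assume that the $B_i$ are trees. Number them so that the orders of their roots do not decrease. Choose vectors $f_i\in\ell_p(T)$ and $g_i\in\ell_{q'}(T)$ of norm one, supported in $B_i\cap T_{v_i}$ and $B_i\cap[\ro,v_i]$ respectively, with $\langle Vf_i,g_i\rangle=\nu(B_i)$.

If $i\ne j$ and a vertex of $B_i$ precedes a vertex of $B_j$, then the root of $B_i$ strictly precedes that of $B_j$, so $i<j$. Thus the matrix $(\langle Vf_j,g_i\rangle)_{i,j}$ is triangular, with determinant $\prod\nu(B_i)$. Since the supports are disjoint, this matrix or its transpose is an operator $\ell_u^k\to\ell_w^k$ obtained by composing $W$ with two contractions.

The unit ball of $\ell_u^k$ has volume at least $(2k^{-1/u})^k$. The unit ball of $\ell_w^k$ lies in the $\ell_1$-ball of radius $k^{1-1/w}$, so its volume is at most $(2ek^{-1/w})^k$. As $K_W$ is covered by $2^{H(\delta)}$ balls of radius $\delta$, comparing volumes gives
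\[
2^{H(\delta)}\ge(e\,\delta k^\theta)^{-k}\prod_{i=1}^k\nu(B_i).
\]
Hence $H(\eps/e)\ge\Gamma_\Delta(\eps)$, which implies (L1).

\subsection{Systems with Disjoint Images}

Let $0<\beta<\omega_k$. Choose disjoint bushes $B_i$ and vectors $f_i$ supported in $B_i$, $1\le i\le k$, with $\norm{f_i}_p\le1$, $\phi_{f_i}(B_i)=0$ and $\norm{Vf_i}_q>\beta$. By Lemma \ref{bush}(i), $Vf_i$ is supported in $B_i$. So the $f_i$ are a $\beta$-system for $V$, and (L2) holds for $V$.

For $V^*$ we use Lemma \ref{bush}(ii). It shows that the sets $\widehat B_i$, ordered by inclusion, form a forest whose leaves are the minimal sets. Suppose first that there are at least $k/6$ leaves. For each leaf choose $g_i$ supported in $B_i$ with $\norm{g_i}_{q'}=1$ and $\langle Vf_i,g_i\rangle>\beta$. Then $V^*g_i$ has norm greater than $\beta$ and is supported in $\widehat B_i$. These supports are disjoint, so we have a $\beta$-system.

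Suppose now that there are fewer than $k/6$ leaves. Then fewer than $k/3$ nodes have a number of children different from one. The other nodes, of which there are more than $2k/3$, form fewer than $k/3$ chains. So we can select more than $k/6$ disjoint pairs $(\widehat B_i,\widehat B_j)$ such that $\widehat B_j$ is the only child of $\widehat B_i$ and has itself exactly one child $\widehat B_l$.

Fix such a pair. The set $P:=(B_i\cup B_j)\cap[\ro,s]$ is the same for all $s\in\widehat B_l$. For one $h\in\{i,j\}$ we have $\al[P\setminus B_h]\ge\al[P]/2$. Then, for every real $a$,
\[
\norm{Vf_h-a\,\al\on_P}_q\ge\max\big\{|a|\,\al[P]/2,\ \beta-|a|\,\al[P]\big\}\ge\beta/3 .
\]
By the Hahn--Banach theorem there is $g$ supported in $B_i\cup B_j$ with
\[
\norm g_{q'}\le1,\qquad\sum_{t\in P}\al(t)g(t)=0,\qquad\langle Vf_h,g\rangle\ge\beta/3 .
\]
Thus $V^*g$ has norm at least $\beta/3$ and is supported in $\widehat B_i\setminus\widehat B_l$. These sets are disjoint for different pairs, and so are the supports of the vectors $g$. We obtain a $(\beta/3)$-system of length at least $k/6$. This proves Theorem \ref{lower}, and with it Theorem \ref{main}. \qed

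\section{Proof of Theorem \ref{diag}}

We use two facts from \cite[Propositions 3.3 and 5.2]{LL1}.
\begin{itemize}
\item There is a set $R$ with $\#R\le N(T,d,\eps)$ such that each $s\in T$ has some $r\in R$ with $r\pq s$ and $d(r,s)<2\eps$. Such a set contains $\ro$.
\item There are at least $N(T,d,2\eps)-1$ disjoint intervals $(t_i,s_i]$ with $d(t_i,s_i)\ge\eps$.
\end{itemize}
For an interval $I=[t,s]$ put $\pi(I):=\s(s)\al[I]$.

\begin{lem}\label{intervals}
\begin{enumerate}
\item[(i)] If $0<x<\gamma_k/2$, there are $k$ disjoint intervals with $\pi\ge x$.
\item[(ii)] If $x>3\gamma_k$, some set of at most $k-1$ vertices meets every interval with $\pi\ge x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $2x<\eps_k$, the second fact gives $k$ disjoint intervals $(t_i,s_i]$. By \eqref{metric}, each contains an interval with $\pi\ge x$. Otherwise $2x<\min\{a_0,\eps_{k-1}\}$, and we take $k-1$ such intervals together with $\{\ro\}$.

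(ii) Use the first fact with $\eps=x/3$. An interval missing $R$ has $\pi<2\eps$. If $\eps_{k-1}<\eps$, then $\#R\le k-1$ and we are done. Otherwise $a_0<\eps$ and $\eps_k<\eps$, and we take $R\setminus\{\ro\}$. An interval missing this set has $\pi<a_0+2\eps<x$.
\end{proof}

The rest of the proof uses only this lemma and the fact that $\s$ is positive and non-increasing.

\begin{lem}\label{products}
We have $\omega_k\le3\gamma_k$ and $(96e)^{-k}\Pi_k\le\Delta_k\le3^k\Pi_k$.
\end{lem}

\begin{proof}
Since $p=1$, we have $\nu(B)=\max_{s\in B}\pi(B\cap[\ro,s])$. If $f$ is supported in $B$ and $\phi_f(B)=0$, then $Vf=\sum_{s\in B}f(s)\s(s)\al\on_{B\cap[\ro,s]}$. Hence $\omega(B)\le\nu(B)$. By Lemma \ref{intervals}(ii), among any $j$ disjoint bushes one has $\nu\le3\gamma_j$. This proves both upper bounds.

For the lower bound assume $\gamma_k>0$ and put $\lambda:=4\gamma_k$. Let $R$ be a set of fewer than $k$ vertices which meets all intervals with $\pi\ge\lambda$. For $t\in R$ put $h(t):=\max\{1,\al(t)\s(t)/\lambda\}$. Since $\s$ is non-increasing, $\pi$ is subadditive when an interval is cut into subintervals. Cutting at the points of $R$, we get
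\[
\pi(I)\le3\lambda\sum_{t\in I\cap R}h(t)\qquad\text{if }I\cap R\ne\emptyset .
\]
For $x\ge\lambda$ let $n(x):=\#\{j\le k:\gamma_j>2x\}$. By Lemma \ref{intervals}(i) there are $n(x)$ disjoint intervals with $\pi\ge x$. All of them meet $R$, so
\[
n(x)\le\sum_{t\in R}\min\{1,3\lambda h(t)/x\}.
\]
Integration over $[\lambda,\infty)$ with respect to $dx/x$ yields
\[
\sum_{j\le k}\log\frac{\gamma_j}{2\lambda}\le\sum_{t\in R}\log\big(3e\,h(t)\big),
\qquad\text{hence}\qquad\Pi_k\le(6e\lambda)^k\prod_{t\in R}h(t).
\]
Suppose $h(t)>1$ for exactly $i$ points of $R$. There are $k$ disjoint intervals with $\pi\ge\lambda/16$, and $k-i$ of them avoid these points. Together with the $i$ singletons they show that $\Delta_k\ge(\lambda/16)^k\prod_{t\in R}h(t)$.
\end{proof}

By Lemma \ref{products}, conditions (U) and (L1) for the pair $(\omega,\Delta)$ imply the same conditions for $(\gamma,\Pi)$, with a larger absolute constant. To check (L2), let $0<\beta<\gamma_k$ and take $k$ disjoint intervals $[t_i,s_i]$ with $\pi\ge\beta/2$. With $\delta_s$ denoting the unit vector at $s$, put
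\[
f_i:=\frac12\Big(\delta_{s_i}-\frac{\s(s_i)}{\s(t_i^-)}\,\delta_{t_i^-}\Big),
\]
omitting the second term if $t_i=\ro$. These test vectors are those of \cite[Proposition 5.1]{LL1}. We have $\norm{f_i}_1\le1$ and $Vf_i=\frac12\s(s_i)\al\on_{[t_i,s_i]}$, so they form a $(\beta/4)$-system. Proposition \ref{red} now gives $e_n(V)\asymp E_n(\gamma,\Pi)$.

Finally, consider a star with $\s\equiv1$, with $\al(\ro)=0$ and with $\al=\gamma_k$ at the $k$-th leaf. Its summation operator is $D$, up to a zero row and column. Both assertions of Lemma \ref{intervals} clearly hold for it with the same sequence $\gamma$. Hence $e_n(D)\asymp E_n(\gamma,\Pi)$ as well. \qed

\section{Final Remarks}

One may wonder whether $E_n$ can be replaced by the simpler $\max\{\tau_n,\xi_n\}$. It cannot. Let $\theta>0$ and $n\ge3$. Take a star with $n$ leaves, both weights zero at the root, $\s=1$ on the leaves, $\al=2^nn^{-\theta}$ on the first leaf and $\al=1$ on the others. Then $\tau_n(\omega)=0$ and $\xi_n(\Delta)\le(\log n)^{-\theta}$. On the other hand, consider the points $\frac12(j\delta_1+\delta_i)$ with integers $|j|\le2^nn^{-\theta}$ and $2\le i\le n$. They lie in $K_V$, their mutual distances are at least $1/2$, and there are more than $2^{n-1}$ of them. So $e_n(V)\ge1/4$. The two parts of the operator really have to share the $n$ bits.

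For stars, Theorem \ref{main} gives the order of the entropy numbers of every diagonal operator from $\ell_p$ to $\ell_q$. For example, let $p\le q$ and let the diagonal $(d_k)$ be non-increasing. Take $\al(\ro)=\s(\ro)=0$, let $\s=1$ on all leaves, and add infinitely many leaves with $\al=0$. Then $d_k/2\le\omega_k\le d_k$ and $\Delta_k=d_1\cdots d_k$.

The numbers $\Delta_k$ are explicit in the weights. So is $\omega(B)$ when $p=1$, because the extreme points of a hyperplane section of the $\ell_1$-ball have at most two non-zero coordinates. For positive $\s$, monotone or not,
\[
\omega(B)=\max_{s,t\in B}\frac{\s(s)\s(t)}{\s(s)+\s(t)}\ \al\big[[\ro,s]\,\triangle\,[\ro,t]\big].
\]
For general $p$ we have left $\omega(B)$ as the best constant in a local inequality. Some quantity of this kind has to appear, since $e_1(V)=\norm V$.

The equivalence $e_n(V)\asymp e_n(V^*)$ is a strong form of the duality of entropy numbers for this class of operators, with no change of the index. It was obtained here from the structure of the tree. For general operators, counterexamples to the duality conjecture are announced in \cite{OA}.

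\end{document}
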